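\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}

\newenvironment{romlist}{\begin{enumerate}[leftmargin=10mm,itemsep=1mm,label=\textup{(\roman*)}]}{\end{enumerate}}

\begin{document}

\title{Coherency for Brandt monoids: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Right coherency of a monoid asks that finite presentability pass from its right acts to their finitely generated subacts. Dandan, Gould, Hartmann, Ru\v{s}kuc and Zenab proved that a Brandt monoid over a monoid $M$ is right coherent if and only if $M$ is. We give a short, self-contained proof, in which both implications come from one construction on acts. We also give a short proof of their coherency theorem for regular monoids, and show that a completely $0$-simple semigroup with an identity adjoined is right coherent.
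\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A finitely generated subalgebra of a finitely presented algebra may fail to have a finite presentation. A monoid $S$ is called \emph{right coherent} if this never happens in the variety of right $S$-acts. The notion parallels coherency for rings and has its origins in model theory \cite{wheeler,gould}. Groups and free monoids are right coherent \cite{gould,GHR}, whereas the full transformation monoid of an infinite set is not \cite{BGR}; see \cite{GJ} for a recent account.

The behaviour of right coherency under semigroup constructions was studied by Dandan, Gould, Hartmann, Ru\v{s}kuc and Zenab \cite{DGHRZ}. Our main concern is their characterisation of right coherent Brandt monoids \cite[Theorem 5.1 and Corollary 4.10]{DGHRZ}:

\begin{itemize}[leftmargin=7mm]
\item For any monoid $M$ and any non-empty set $I$, the Brandt monoid $\mathcal{B}(M;I)^1$ is right coherent exactly when $M$ is (Theorem \ref{thm:brandt}).
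\end{itemize}

Their proof, the only one known to us, checks that certain annihilator congruences and intersections of monogenic subacts are finitely generated. In one direction it sorts the right congruences of the Brandt monoid into three types, constructs generators for the annihilators and the intersections, and verifies them by case analyses of sequences of elementary transitions. The other direction is a separate argument, involving generalised Green's relations and a congruence extension property.

We work instead with the acts themselves. Each $M$-act $X$ gives an act $X^*=(X\times I)\cup\{0\}$ over the Brandt monoid, which is finitely presented precisely when $X$ is, and whose non-empty subacts correspond to the subacts of $X$. This immediately transfers coherency down to $M$. To transfer it up, we observe that every act that needs testing lies in a Rees quotient of some $X^*$. No annihilators are computed and no sequences of transitions are needed.

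The passage from $X$ to $X^*$ is an elementary case of the passage to matrix semigroups familiar from Morita theory \cite{talwar,lawson}, although we use no results of that theory. Two small steps come from \cite{DGHRZ}, and are reproved here: Lemma \ref{lem:star}(ii) is a form of their Lemma 5.3, and the splitting of generating pairs in the proof of Theorem \ref{thm:brandt} is the first step of their Lemma 5.2.

Section \ref{sec:prelim} collects the background on presentations, and Section \ref{sec:brandt} proves the theorem. That proof begins by replacing the monoid with a finitely presented right ideal. In Section \ref{sec:regular}, which is not needed for the main result, the same device yields two more statements:

\begin{itemize}[leftmargin=7mm,itemsep=1mm]
\item The sufficient condition of \cite[Theorem 3.2]{DGHRZ} for a regular monoid to be right coherent (Theorem \ref{thm:regular}).
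\item Adjoining an identity to a completely $0$-simple semigroup gives a right coherent monoid (Proposition \ref{prop:czs}).
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

We follow \cite{howie,kkm} for terminology. Let $S$ be a monoid. All acts are right acts, and the empty act is allowed. The subacts and congruences of the $S$-act $S$ are its right ideals and right congruences. For an act $A$ and $H\subseteq A\times A$, we write $\langle H\rangle_A$, or simply $\langle H\rangle$, for the least congruence on $A$ containing $H$.

The free $S$-act on a set $J$ is $J\times S$, with $(j,s)t=(j,st)$. An act is \emph{finitely presented} if it is isomorphic to the quotient of a finitely generated free act by a finitely generated congruence. As in any variety, the choice of generators is immaterial: every morphism from a finitely generated free act onto a finitely presented act has finitely generated kernel (see \cite[Section 3]{MR}). This is the only result that the proof of Theorem \ref{thm:brandt} takes from the literature. The next lemma is also standard; compare \cite[Sections 3 and 5]{MR}.

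\begin{Lem}\label{lem:fp}
Let $S$ be a monoid.
\begin{romlist}
\item If $\sigma$ is a congruence on a finitely presented $S$-act $A$, then $A/\sigma$ is finitely presented if and only if $\sigma$ is finitely generated.
\item If $e\in S$ is idempotent, then $eS$ is finitely presented.
\item An $S$-act is finitely presented if it is the union of finitely many finitely presented subacts whose pairwise intersections are finitely generated.
\end{romlist}
\end{Lem}

\begin{proof}
(i) Take a finite presentation $A=F/\kappa$ and let $\sigma'$ be the preimage of $\sigma$ in $F$. Then $A/\sigma\cong F/\sigma'$ is finitely presented if and only if $\sigma'$ is finitely generated. Generators of $\sigma'$ map to generators of $\sigma$, while lifts of generators of $\sigma$, together with generators of $\kappa$, generate $\sigma'$.

(ii) The kernel of the morphism $S\to eS$, $s\mapsto es$, is generated by $(1,e)$.

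(iii) The disjoint union of the subacts is finitely presented. Identify the two copies of each generator of each pairwise intersection, and apply (i).
\end{proof}

If $Z$ is a non-empty subact of $A$, the \emph{Rees quotient} $A/Z$ is obtained by collapsing $Z$ to a point. When $Z=\{0\}\cup z_1S\cup\dots\cup z_nS$, where $0\in A$ is fixed by every element of $S$, we have
\begin{equation}\label{eq:rees}
A/Z=A/\bigl\langle (z_1,0),\dots,(z_n,0)\bigr\rangle_A.
\end{equation}
In that case $A/Z$ is finitely presented whenever $A$ is.

Gould showed that coherency may be tested on monogenic acts \cite{gould}; the formulation below appears in \cite[Section 2]{DG}. We include a proof for completeness.

\begin{Prop}[\cite{gould}]\label{prop:monogenic}
Suppose that, for every finitely generated right congruence $\rho$ on $S$, all finitely generated subacts of $S/\rho$ are finitely presented. Then $S$ is right coherent.
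\end{Prop}

\begin{proof}
Let $C$ be a finitely generated subact of a finitely presented act $A$. By removing generators one at a time, we may assume that $A=C\cup bS$. Take a finite presentation of $A$ on $b$ and generators of $C$, and sort the relations according to whether $b$ occurs on neither side, both sides or one side. This gives
\[
A\cong(P\sqcup B)/\kappa,\qquad \kappa=\bigl\langle (u_1,v_1),\dots,(u_n,v_n)\bigr\rangle,\qquad u_k\in P,\ v_k\in B,
\]
where $P$ and $B$ are finitely presented, $P$ has image $C$, and $B$ is monogenic.

By hypothesis, the subact $D=\bigcup_k v_kS$ of $B$ is defined by finitely many relations $v_ks=v_\ell t$. The corresponding pairs $(u_ks,u_\ell t)$ lie in $\kappa$, so we may factor $P$ by them without changing $A$ or $C$, and $P$ remains finitely presented. Now $v_k\mapsto u_k$ extends to a morphism $\varphi:D\to P$. The sets $\{p\}\cup p\varphi^{-1}$ for $p\in P$, together with the singletons in $B\setminus D$, are the classes of a congruence on $P\sqcup B$. This congruence contains $\kappa$ and separates the points of $P$. Hence $C\cong P$.
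\end{proof}

Since $\emptyset$ and $S/\rho$ are finitely presented, only non-empty proper subacts need be considered when applying Proposition \ref{prop:monogenic}.

Finally, let $M$ be a monoid with identity $1_M$ and let $I$ be a non-empty set. The \emph{Brandt semigroup} $\mathcal{B}(M;I)$ is the set $(I\times M\times I)\cup\{0\}$, with
\[
(i,m,j)(j,n,k)=(i,mn,k)
\]
and all other products equal to $0$. Adjoining a new identity $1$ gives the \emph{Brandt monoid} $\mathcal{B}(M;I)^1$.

\section{Brandt monoids}\label{sec:brandt}

\begin{Thm}[{\cite[Theorem 5.1 and Corollary 4.10]{DGHRZ}}]\label{thm:brandt}
For any monoid $M$ and non-empty set $I$, the monoid $S=\mathcal{B}(M;I)^1$ is right coherent if and only if $M$ is right coherent.
\end{Thm}

The proof rests on two lemmas:
\begin{itemize}[leftmargin=7mm,itemsep=1mm]
\item Lemma \ref{lem:star} compares an $M$-act $X$ with an associated $S$-act $X^*$.
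\item Lemma \ref{lem:ideal} disposes of the adjoined identity.
\end{itemize}

\begin{Def}
For an $M$-act $X$, let $X^*$ be the $S$-act $(X\times I)\cup\{0\}$ in which $1$ acts identically,
\[
(x,i)(i,m,j)=(xm,j),
\]
and all other products are $0$. For a congruence $\tau$ on $X$, let
\[
\tau^*=\bigl\{\bigl((x,i),(y,i)\bigr): x\mathrel{\tau}y,\ i\in I\bigr\}\cup\{(0,0)\}.
\]
\end{Def}

Thus $\tau^*$ is the kernel of the natural morphism of $X^*$ onto $(X/\tau)^*$, so that $X^*/\tau^*\cong(X/\tau)^*$.

\begin{Lem}\label{lem:star}
Let $X$ be an $M$-act.
\begin{romlist}
\item The non-empty finitely generated subacts of $X^*$ are precisely the acts $Y^*$, where $Y$ is a finitely generated subact of $X$.
\item Any family of pairs $\bigl((x_k,i_k),(y_k,i_k)\bigr)$ generates the congruence $\tau^*$ on $X^*$, where $\tau$ is the congruence on $X$ generated by the pairs $(x_k,y_k)$.
\item The $S$-act $X^*$ is finitely presented if and only if the $M$-act $X$ is.
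\end{romlist}
\end{Lem}

\begin{proof}
(i) We have $(x,i)S=(xM)^*$ and $0S=\emptyset^*$. Now take finite unions.

(ii) The congruence $\sigma$ generated by the given pairs lies in $\tau^*$. The relation
\[
\bigl\{(x,y): (x,i)\mathrel{\sigma}(y,i)\text{ for all }i\in I\bigr\}
\]
is a congruence on $X$, as we see on multiplying by $(i,m,i)$. It contains each $(x_k,y_k)$, as we see on multiplying by $(i_k,1_M,i)$. It therefore contains $\tau$, and so $\tau^*\subseteq\sigma$.

(iii) By (i), either condition implies that $X$ is finitely generated, so write $X=F/\tau$ with $F$ free of finite rank. The act $F^*$ is the union of $\{0\}\cong 0S$ and finitely many copies of $M^*\cong(i,1_M,i)S$, any two of which meet in $\{0\}$. It is thus finitely presented, by Lemma \ref{lem:fp}(ii) and (iii). By (ii) above, $\tau^*$ is finitely generated if and only if $\tau$ is. Since $X^*\cong F^*/\tau^*$, the claim follows from Lemma \ref{lem:fp}(i).
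\end{proof}

The second lemma holds for any monoid with an adjoined identity.

\begin{Lem}\label{lem:ideal}
Let $S$ be obtained from a semigroup $T$ by adjoining a new identity. Let $\rho$ be a finitely generated right congruence on $S$, and $C$ a proper finitely generated subact of $S/\rho$. Then there is a finite set $K\subseteq T$ such that, for every finitely presented right ideal $U$ of $S$ containing $K$, the image of $U$ in $S/\rho$ is finitely presented and contains $C$.
\end{Lem}

\begin{proof}
If $1\mathrel{\rho}t$ for some $t\in T$, take $K=\{t\}$; the image of $U$ is then all of $S/\rho$.

Otherwise $\rho$ is generated by a finite set $H\subseteq T\times T$. Since $C$ is proper, it is generated by the classes of finitely many elements of $T$. Let $K$ consist of these elements and the entries of the pairs in $H$. Then the image of $U$ contains $C$. Extending $\langle H\rangle_U$ by singleton classes gives a right congruence on $S$ which contains $H$ and lies in $\rho$, and so equals $\rho$. Hence the image of $U$ is $U/\langle H\rangle_U$, which is finitely presented by Lemma \ref{lem:fp}(i).
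\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:brandt}]
($\Rightarrow$) Let $Y$ be a finitely generated subact of a finitely presented $M$-act $X$. By Lemma \ref{lem:star}, $Y^*$ is a finitely generated subact of the finitely presented $S$-act $X^*$. As $S$ is right coherent, $Y^*$ is finitely presented, and hence so is $Y$.

\medskip
($\Leftarrow$) Let $\rho$ be a finitely generated right congruence on $S$, and $C$ a non-empty proper finitely generated subact of $S/\rho$. By Proposition \ref{prop:monogenic}, it suffices to show that $C$ is finitely presented.

Take $K$ as in Lemma \ref{lem:ideal}, and choose a finite set $J\subseteq I$ such that $K$ lies in the right ideal $(J\times M\times I)\cup\{0\}$. This right ideal is $F^*$, where $F=J\times M$ is the free $M$-act on $J$, so it is finitely presented by Lemma \ref{lem:star}(iii). By Lemmas \ref{lem:ideal} and \ref{lem:fp}(i), we may therefore regard $C$ as a subact of $F^*/\sigma$, where $\sigma$ is finitely generated.

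Suppose that $\bigl((x,i),(y,j)\bigr)$ is a generating pair of $\sigma$ with $i\neq j$. Multiplying by $(i,1_M,i)$ gives $(x,i)\mathrel{\sigma}0$, so this pair may be replaced by $\bigl((x,i),0\bigr)$ and $\bigl((y,j),0\bigr)$. Thus $\sigma$ is generated by finitely many pairs of the two forms
\[
\bigl((x,i),(y,i)\bigr)\qquad\text{and}\qquad(z,0).
\]
By Lemma \ref{lem:star}(ii), factoring $F^*$ by the pairs of the first form gives $X^*$, for a finitely presented $M$-act $X$. By \eqref{eq:rees}, factoring further by those of the second form gives
\[
F^*/\sigma\cong X^*/Z,
\]
where $Z$ is a finitely generated subact of $X^*$ containing $0$.

Being non-empty, $C$ contains the image of $0$. Hence $C\cong D/Z$, where $D$ is the subact of $X^*$ generated by $Z$ and preimages of finitely many generators of $C$. By Lemma \ref{lem:star}(i), $D=Y^*$ for a finitely generated subact $Y$ of $X$. Since $M$ is right coherent, $Y$ is finitely presented. Then so is $D$, by Lemma \ref{lem:star}(iii), and so is $C\cong D/Z$, by \eqref{eq:rees}.
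\end{proof}

\begin{Rem}
If $|I|=1$, then $\mathcal{B}(M;I)$ is already a monoid, namely $M$ with a new zero adjoined. The proof also works for this monoid $S$, with no identity adjoined: now $S\cong M^*$, so Lemma \ref{lem:ideal} is not required. This gives \cite[Corollary 5.6]{DGHRZ}, that adjoining a zero neither creates nor destroys right coherency.
\end{Rem}

\section{Regular monoids}\label{sec:regular}

Recall that a monoid $S$ is \emph{regular} if $a\in aSa$ for all $a\in S$; equivalently, each principal right ideal has an idempotent generator. For a right ideal $U$, a right congruence $\rho$ and $x\in S$, we use the right ideals
\[
U\rho=\{s\in S:s\mathrel{\rho}u\text{ for some }u\in U\},\qquad (U,x)=\{t\in S:xt\in U\}.
\]
In \cite[Theorem 3.2]{DGHRZ}, a regular monoid is shown to be right coherent provided that $(aS)\rho\cap(bS)\rho$ and $(aS,x)\cap(bS,y)$ are finitely generated for all $a,b,x,y\in S$ and all finitely generated $\rho$. We need only the instances with $a=b$ and $x=y$.

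\begin{Thm}\label{thm:regular}
Let $S$ be a regular monoid. If the right ideals $(aS)\rho$ and $(aS,x)$ are finitely generated for all $a,x\in S$ and all finitely generated right congruences $\rho$, then $S$ is right coherent.
\end{Thm}

\begin{proof}
Let $\rho=\langle H\rangle_S$ with $H$ finite and symmetric, and let $C$ be a finitely generated subact of $S/\rho$. Its preimage $U$ in $S$ is a finite union of right ideals $(aS)\rho$, so is finitely generated. By regularity, $U=e_1S\cup\dots\cup e_nS$ with each $e_k$ idempotent. The intersections $e_kS\cap e_\ell S=e_k\,(e_\ell S,e_k)$ are finitely generated, so $U$ is finitely presented by Lemma \ref{lem:fp}(ii) and (iii).

We have $C\cong U/\sigma$, where $\sigma=\rho\cap(U\times U)$. For $(c,d)\in H$, choose a finite generating set $L_c$ of the right ideal $(U,c)=\bigcup_k(e_kS,c)$. Since $U$ is a union of $\rho$-classes, the finite set
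\[
H'=\{(cw,dw):(c,d)\in H,\ w\in L_c\}
\]
lies in $\sigma$. Now $\rho$ is the equivalence relation generated by the pairs $(ct,dt)$ with $(c,d)\in H$ and $t\in S$. A chain of such pairs starting in $U$ stays in $U$, so each of its pairs has $t\in(U,c)=L_cS$ and belongs to $\langle H'\rangle_U$. Hence $\sigma=\langle H'\rangle_U$, and $C$ is finitely presented. Proposition \ref{prop:monogenic} completes the proof.
\end{proof}

\begin{Cor}[{\cite[Corollary 3.3]{DGHRZ}}]
A regular monoid whose right ideals are all finitely generated is right coherent.
\end{Cor}

At the start of \cite[Section 5]{DGHRZ} it is left open whether Rees matrix monoids with zero over groups are right coherent. Lemma \ref{lem:ideal} settles the completely $0$-simple case, that is, the case in which the sandwich matrix has no zero row or column. The acts over these semigroups are described in \cite{AK}, but we need only the following immediate consequence of the Rees matrix form \cite[Chapter 3]{howie}. A completely $0$-simple semigroup is a union of right ideals $R_i$ meeting pairwise in $\{0\}$, each of which contains a non-zero idempotent and is generated by any one of its non-zero elements.

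\begin{Prop}\label{prop:czs}
If $S$ is obtained by adjoining an identity to a completely $0$-simple semigroup, then $S$ is right coherent.
\end{Prop}

\begin{proof}
Let $\rho$, $C$ and $K$ be as in Lemma \ref{lem:ideal}, with $C\neq\emptyset$. Choose a non-empty finite union $U$ of right ideals $R_i$ containing $K$. By Lemma \ref{lem:fp}(ii) and (iii), $U$ is finitely presented, so its image $A$ in $S/\rho$ is finitely presented and contains $C$. Write $0$ for $0\rho$.

For $a\in A$ and $s\in S$ with $as\neq0$ we have $a\in asS$, since the same holds in $U$. It follows that $Z=(A\setminus C)\cup\{0\}$ is a subact. It is generated by $0$ and those members of a finite generating set of $A$ that lie outside $C$. As $C\cup Z=A$ and $C\cap Z=\{0\}$, we have $C\cong A/Z$, which is finitely presented by \eqref{eq:rees}. Now apply Proposition \ref{prop:monogenic}.
\end{proof}

\begin{thebibliography}{99}

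\bibitem{AK} A. Yu. Avdeyev and I. B. Kozhukhov, Acts over completely $0$-simple semigroups, \emph{Acta Cybernet.} \textbf{14} (2000), 523--531.

\bibitem{BGR} M. Brookes, V. Gould and N. Ru\v{s}kuc, Coherency properties for monoids of transformations and partitions, arXiv:2312.13665.

\bibitem{DG} Y. Dandan and V. Gould, Coherency for monoids and purity for their acts, arXiv:2209.01915.

\bibitem{DGHRZ} Y. Dandan, V. Gould, M. Hartmann, N. Ru\v{s}kuc and R.-E. Zenab, Coherency and constructions for monoids, \emph{Q. J. Math.} \textbf{71} (2020), 1461--1488; arXiv:1906.05515.

\bibitem{gould} V. Gould, Coherent monoids, \emph{J. Austral. Math. Soc. Ser. A} \textbf{53} (1992), 166--182.

\bibitem{GHR} V. Gould, M. Hartmann and N. Ru\v{s}kuc, Free monoids are coherent, \emph{Proc. Edinb. Math. Soc.} \textbf{60} (2017), 127--131.

\bibitem{GJ} V. Gould and M. Johnson, Forbidden configurations for coherency, arXiv:2506.11321.

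\bibitem{howie} J. M. Howie, \emph{Fundamentals of Semigroup Theory}, Oxford University Press, 1995.

\bibitem{kkm} M. Kilp, U. Knauer and A. V. Mikhalev, \emph{Monoids, Acts and Categories}, de Gruyter, 2000.

\bibitem{lawson} M. V. Lawson, Morita equivalence of semigroups with local units, \emph{J. Pure Appl. Algebra} \textbf{215} (2011), 455--470.

\bibitem{MR} C. Miller and N. Ru\v{s}kuc, An introduction to presentations of monoid acts: quotients and subacts, arXiv:1709.08916.

\bibitem{talwar} S. Talwar, Morita equivalence for semigroups, \emph{J. Austral. Math. Soc. Ser. A} \textbf{59} (1995), 81--111.

\bibitem{wheeler} W. H. Wheeler, Model-companions and definability in existentially complete structures, \emph{Israel J. Math.} \textbf{25} (1976), 305--330.

\end{thebibliography}

\end{document}
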